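\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\ez}{\epsilon_0}

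\title{The Gromov--Hausdorff Distance Between Spheres\\ of Nearby Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Lim and M\'emoli proved that the unit round spheres $\Sp^n$ and $\Sp^{n+1}$ are at Gromov--Hausdorff distance $\zeta_n/2$, where $\zeta_n:=\arccos(-\frac1{n+1})$. We extend this formula to polynomially many dimension gaps: for an absolute constant $c_0>0$,
\[
 \dgh(\Sp^n,\Sp^{n+d})=\frac{\zeta_n}{2}\qquad(1\le d\le n^{c_0}).
\]
Every fixed gap is thereby settled in all sufficiently high dimensions. It follows that the first plateau of the Vietoris--Rips coindex thresholds has at least polynomial width; the previous lower bound was logarithmic.

We also show that the formula holds up to an error $o(1/n)$ whenever $d=o(n)$, that the distance tends to $\pi/4$ for gaps up to a small constant multiple of $n$, and that $\dgh(\Sp^2,\Sp^4)=\zeta_2/2$.
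\end{abstract}

\tableofcontents

\section{Main results and proof strategy}\label{sec:intro}

Let $X$ and $Y$ be compact metric spaces. A relation $\mathcal R\subseteq X\times Y$ is a \emph{correspondence} if every point of either space occurs in one of its pairs. Its \emph{distortion} is
\[
 \dis(\mathcal R):=\sup_{(x,y),(x',y')\in\mathcal R}|d_X(x,x')-d_Y(y,y')|,
\]
and $\dgh(X,Y)$ is half the infimum of the distortions of all correspondences \cite[Theorem~7.3.25]{BBI}.

\paragraph{The problem for nearby dimensions.}
All spheres are unit spheres with the geodesic distance, written $\angle(x,x')$ in every dimension. Put $\rho_n:=1/(n+1)$ and $\zeta_n:=\arccos(-\rho_n)$. Lim, M\'emoli and Smith \cite[Theorem~B]{LMS} proved that
\begin{equation}\label{eq:lower}
 \dgh(\Sp^n,\Sp^{n+d})\ge\frac{\zeta_n}2\qquad(n,d\ge1),
\end{equation}
and Kim, Lim and M\'emoli \cite[Theorem~A]{KLM} proved that equality holds when $d=1$. Our main result extends the equality to a polynomial range of gaps.

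\begin{maintheorem}\label{thm:A}
There is an absolute constant $c_0>0$ such that, for all integers $n\ge1$ and $1\le d\le n^{c_0}$,
\[
 \dgh(\Sp^n,\Sp^{n+d})=\frac{\zeta_n}2=\frac12\arccos\Bigl(-\frac1{n+1}\Bigr).
\]
\end{maintheorem}

The case $d=1$ is quoted from \cite{KLM}; we prove the cases $d\ge2$. To our knowledge, no exact value of $\dgh(\Sp^n,\Sp^{n+d})$ was previously known with $n\ge2$ and $d\ge2$.

The theorem also has a topological consequence. Let $c_{n,k}$ be the infimum of the scales at which the Vietoris--Rips complex of $\Sp^n$ receives a continuous odd map from $\Sp^k$. Adams et al.\ \cite{ABC} proved that $\zeta_n\le c_{n,k}\le2\dgh(\Sp^n,\Sp^k)$ for $k>n$. Hence Theorem~\ref{thm:A} gives the following.

\begin{corollary}\label{cor:plateau}
If $1\le d\le n^{c_0}$, then $c_{n,n+d}=\zeta_n=2\dgh(\Sp^n,\Sp^{n+d})$.
\end{corollary}

For large $n$, the equality $c_{n,n+d}=\zeta_n$ was known for $d\le R_n=2\log_2(n+1)+O(1)$, where $R_n$ is the largest Hurwitz--Radon number of $1,\dots,n+1$ \cite[Theorem~B]{LMW2}.

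\paragraph{Gaps proportional to the dimension.}
In a linear range of gaps we obtain the same formula with $n$ replaced by a slightly smaller number.

\begin{maintheorem}\label{thm:B}
For every $\varepsilon\in(0,\frac12]$ there is $c(\varepsilon)>0$ such that, whenever $1\le d\le c(\varepsilon)n$,
\[
 \frac{\zeta_n}2\le\dgh(\Sp^n,\Sp^{n+d})\le\frac12\arccos\Bigl(-\frac1{(1-\varepsilon)n}\Bigr).
\]
In particular, as $n\to\infty$, the distance tends to $\frac\pi4$ uniformly for $1\le d\le c(\frac12)n$, and
\[
 \dgh(\Sp^n,\Sp^{n+d})=\frac\pi4+\frac{1+o(1)}{2n}\qquad\text{if }1\le d=o(n).
\]
\end{maintheorem}

In \cite[Section~2]{KLM} the limit $\frac\pi4$ is obtained for $d=o(n)$, with the upper bound $\frac\pi4+(1+o(1))\frac d{2n}$.

\paragraph{A low-dimensional case.}
A separate elementary construction treats the smallest pair that was open. The previous upper bound for this pair was $\frac\pi3$ \cite[Section~2]{KLM}.

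\begin{maintheorem}\label{thm:C}
$\dgh(\Sp^2,\Sp^4)=\zeta_2/2=\frac12\arccos(-\frac13)$.
\end{maintheorem}

\begin{remark}[What remains open]
One would like equality in \eqref{eq:lower} for all $d\le cn$, with $c>0$ absolute. No larger order is possible, because \cite[Main Theorem~(II)]{LMW1} gives $\dgh(\Sp^n,\Sp^{n+d})>\frac\pi3\ge\frac{\zeta_n}2$ once $d\ge99n$. We do not prove this linear statement. Theorem~\ref{thm:B} approximates it, and Theorem~\ref{thm:A} reaches only a small power of $n$, which we have not computed. The dimension from which Theorem~\ref{thm:A} covers $d=2$ is very large, so the gap-two problem stays open for finitely many $n\ge3$.
\end{remark}

\paragraph{Context and motivation.}
The distances between round spheres were first studied systematically in \cite{LMS}, where the pairs $(\Sp^1,\Sp^2)$, $(\Sp^1,\Sp^3)$ and $(\Sp^2,\Sp^3)$ were settled. Harrison and Jeffs \cite{HJ} found the distance from the circle to every sphere, and Rodr\'iguez Mart\'in \cite{RM} settled $(\Sp^3,\Sp^4)$. Adams et al.\ asked whether $2\dgh(\Sp^n,\Sp^k)$ always equals $c_{n,k}$ \cite[Question~8.1]{ABC}. Lim, M\'emoli and Wang \cite{LMW1} showed that equality can fail far from the diagonal. Corollary~\ref{cor:plateau} shows that it holds in a widening band around the diagonal.

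\paragraph{Organization.}
The rest of this section defines the correspondences and outlines the argument. Section~\ref{sec:previous} compares them with earlier constructions. Section~\ref{sec:distortion} bounds their distortion, and Section~\ref{sec:linear} deduces Theorem~\ref{thm:B}. Sections~\ref{sec:network} and~\ref{sec:simplices} build the family of regular simplices needed for the exact value. Section~\ref{sec:assembly} proves Theorems~\ref{thm:A} and~\ref{thm:C}. Three routine probabilistic lemmas are placed in the appendix.

\subsection{Anchor fields and their correspondences}\label{sec:definition}

Put $V:=\R^{n+1}$ and $U:=\R^d$. We regard $\Sp^n$ and $\Sp^{n+d}$ as the unit spheres of $V$ and $V\oplus U$, so that $\Sp^n\subset\Sp^{n+d}$. A point of $\Sp^{n+d}$ is written $p=(\xi,\eta)$. A \emph{direction} of $p$ is a unit vector $u\in U$ with $\eta=|\eta|u$; it is unique unless $\eta=0$. Primes mark the data of a second point. Fix
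\[
 \kappa:=r:=10^{-2},\qquad \lambda:=\tfrac45,\qquad \ez:=10^{-9},
\]
and define the \emph{tube} $\T:=\{p:|\xi|\le r\}$. Since $|\eta-\eta'|^2\ge|\eta||\eta'||u-u'|^2$ and $u\cdot u'=1-\frac12|u-u'|^2$, we have
\begin{equation}\label{eq:u}
 |u-u'|\le1.001\,|p-p'|,\qquad u\cdot u'\ge-\tfrac12|u-u'|\qquad(p,p'\in\T).
\end{equation}

By a theorem of Erd\H os \cite{Erd}, there is a tournament on a set $\{1,\dots,K\}$ in which every set $H$ of at most $\ez^{-2}$ vertices has a vertex $b(H)\notin H$ that beats all members of $H$. Here $K$ is an absolute constant. Assume $Kd\le n+1$, and fix linear isometries $\iota_1,\dots,\iota_K\colon U\to V$ with mutually orthogonal images. We call these images \emph{rooms} and write $\Pi_b$ for the orthogonal projection onto room $b$. For $|\xi|\le1$, put
\[
 H(\xi):=\{b:|\Pi_b\xi|>\ez\},\qquad b(\xi):=b(H(\xi)).
\]
If $b=b(\xi)$ and $b'=b(\xi')$, then $b$ and $b'$ cannot beat each other. Therefore
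\begin{equation}\label{eq:tournament}
 |\Pi_b\xi|\le\ez,\qquad \min\{|\Pi_{b'}\xi|,\,|\Pi_b\xi'|\}\le\ez .
\end{equation}

\begin{definition}[Anchor field]\label{def:field}
Let $0\le\rho\le10^{-2}$. An \emph{anchor field of level $\rho$} is a pair of odd functions $w\colon\T\to\Sp^n$ and $\beta\colon\T\to V$ such that, with $m:=w\cdot\beta+\frac12|\beta|^2$, the following hold for all $p,p'\in\T$:
\begin{enumerate}[label=(F\arabic*),nosep]
 \item $|\beta-\beta'|\le4\kappa|p-p'|$ and $|\beta-\kappa\xi|\le\kappa\ez$;
 \item $m\ge0$ and $w\cdot\beta\ge-\kappa\ez$;
 \item $|\Pi_bw|\le\ez$ for every room $b$;
 \item $w\cdot w'+m+m'\ge-\rho-0.55\,|p-p'|$.
\end{enumerate}
The \emph{anchor} $w$ need not be continuous. Note that $|\beta|<1$ and $|w+\beta|^2=1+2m\ge1$.
\end{definition}

\begin{definition}[The correspondence of an anchor field]\label{def:relation}
The relation $\mathcal R(w,\beta)\subseteq\Sp^{n+d}\times\Sp^n$ consists of three kinds of pairs.
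\begin{itemize}[nosep]
 \item \emph{Tube pairs} $(p,y)$, where $p\in\T$ and $y=(w+\beta)/|w+\beta|$.
 \item \emph{Room pairs} $(p,y)$, where $p\notin\T$, $u$ is any direction of $p$, and
 \[
  y=\lambda\bar\xi+\mu\,\iota_bu,\qquad b:=b(\xi),\quad\bar\xi:=\xi-\Pi_b\xi,\quad\mu:=\sqrt{1-\lambda^2|\bar\xi|^2}.
 \]
 \item \emph{Section pairs} $((z\cos\gamma,u\sin\gamma),z)$, where $z\in\Sp^n$ and $\gamma:=r^2/2$. If some tube pair $(p^*,y^*)$ has $\angle(y^*,z)<\frac1{10}$, then $u$ ranges over the directions of all such $p^*$. Otherwise $u$ is any unit vector of $U$.
\end{itemize}
\end{definition}

Tube and room pairs cover $\Sp^{n+d}$, and section pairs cover $\Sp^n$. Thus $\mathcal R(w,\beta)$ is a correspondence. It is \emph{antipodal}, that is, invariant under $(p,y)\mapsto(-p,-y)$.

\begin{proposition}\label{prop:field}
If $(w,\beta)$ is an anchor field of level $\rho$, then $\dis(\mathcal R(w,\beta))\le\arccos(-\rho)$.
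\end{proposition}

\subsection{Sharpness mechanism and proof strategy}

Outside the tube, the $d$ surplus coordinates are stored in a room that $\xi$ leaves almost empty. The dangerous case is that of two points, each occupying the room chosen by the other, and the tournament excludes it. All distortion above $\pi/2$ then arises inside the tube.

Near a zero of $\beta$, we take as anchor the vertex of a regular simplex that best matches $\beta$. A simplex with $k+1$ vertices gives level $1/k$. For Theorem~\ref{thm:B} we take $\beta=\kappa\xi$ and an odd family of simplices of dimension about $(1-\varepsilon)n$, parametrized by $u\in\Sp^{d-1}$.

For the exact value the simplices must span $V$. A continuous odd family of such simplices over $\Sp^{d-1}$ exists only when $d\le R_n$ \cite[Theorem~B]{LMW2}. However, simplices are needed only near the zero set of $\beta$, and we are free to fold this set. We fold it so that, over it, $V$ splits into orthogonal lines, most of which carry an odd unit vector. The other lines need no orientation, because a regular simplex is invariant under about $n/2$ mutually orthogonal reflections. The folding is controlled by a network of switches whose size is polynomial in $d$. Random rotations then make the resulting simplices satisfy (F4).

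\section{Comparison with previous correspondence constructions}\label{sec:previous}

\noindent\emph{Simplices and chords.}
Sending the neighborhood of a pole to the vertices of a regular simplex goes back to \cite{LMS}. A band on which the correspondence is the identity was added in \cite{ABC}, and continuous motion away from the vertex in \cite{RM}. The normalized chord $(w+\beta)/|w+\beta|$, the term \emph{anchor}, and the organization of the estimates by source and target inner products come from \cite{KLM}. There the chord is used up to the identity band, with a gain tuned so that a whole family of comparisons is sharp. We use it only in a thin tube, with a small gain. The resulting slack lets the simplex move.

\medskip
\noindent\emph{Joins.}
The correspondences of \cite[Section~2]{KLM} for $d\ge2$ and large $n$ are joins of $d$ consecutive-sphere correspondences. Each factor uses a simplex with about $n/d$ vertices, which accounts for the factor $d$ in the second term of the resulting bound.

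\medskip
\noindent\emph{Moving simplices.}
The correspondence between $\Sp^3$ and $\Sp^1$ in \cite{LMS} is already based on a rotation, and Theorem~\ref{thm:C} follows this idea with a rotating tetrahedron. Odd families of simplices over spheres are built from Hurwitz--Radon matrices in \cite{LMW2}, where they give bounds for $c_{n,k}$ rather than for $\dgh$. That paper also shows, for $n=2$, that the plateau can be longer than such families explain. Our network was suggested by homological stability for symmetric groups \cite{Nak}, although no result of that theory is used. The kernel in Lemma~\ref{lem:kernel} is a form of the random Fourier features of \cite{RR}.

\section{Distortion of the correspondence of an anchor field}\label{sec:distortion}

Fix $0\le\rho<1$ and $\zeta:=\arccos(-\rho)$. For two pairs $(p,y)$ and $(p',y')$, put $\theta:=\angle(p,p')$. Call the pairs \emph{compatible} if $\angle(y,y')\le\theta+\zeta$.

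\begin{lemma}[Compatibility criteria]\label{lem:criteria}
An antipodal relation in which any two pairs are compatible has distortion at most $\zeta$. Each of the following conditions implies compatibility:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
 \item $\theta\ge\pi-\zeta$, or $y\cdot y'\ge-\rho\cos\theta-\sqrt{1-\rho^2}\,\sin\theta$;
 \item $y\cdot y'\ge-\rho-\sqrt{(1-\rho)/2}\;|p-p'|$;
 \item $\theta\ge\pi/2$, or $y\cdot y'\ge-\sin\theta$;
 \item $\angle(p,y)+\angle(p',y')\le\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compatibility of $(p,y)$ with $(-p',-y')$ reads $\theta\le\angle(y,y')+\zeta$, which gives the first assertion. The right-hand side of the second inequality in (a) is $\cos(\zeta+\theta)$, so (a) suffices. For (b), put $\widehat\zeta:=\pi-\zeta\le\pi/2$ and assume $\theta\le\widehat\zeta$. Then
\[
 -\cos(\zeta+\theta)-\rho=2\sin\tfrac\theta2\,\sin\bigl(\widehat\zeta-\tfrac\theta2\bigr)\ge|p-p'|\sin\tfrac{\widehat\zeta}2=\sqrt{(1-\rho)/2}\;|p-p'|,
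\]
so (b) implies (a). Condition (c) gives $\angle(y,y')\le\theta+\pi/2$. Condition (d) suffices by the triangle inequality in $\Sp^{n+d}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
We check that any two pairs are compatible.

\smallskip
\noindent\emph{Preliminary estimates.}
For a tube pair, (F1) and (F2) give $w\cdot\xi\ge-2\ez$ and $\beta\cdot\xi\ge\kappa|\xi|^2-\ez$. Since $1\le|w+\beta|\le2$, we obtain, using also (F3),
\begin{equation}\label{eq:tube}
 y\cdot\xi\ge\tfrac\kappa2|\xi|^2-3\ez,\qquad|\Pi_by|\le\kappa|\Pi_b\xi|+2\ez\quad\text{for every }b.
\end{equation}
For a room pair, \eqref{eq:tournament} gives
\begin{equation}\label{eq:room}
 y\cdot\xi\ge\lambda(|\xi|^2-\ez^2)-\ez\ge\tfrac12|\xi|^2 .
\end{equation}
So the first inequality in \eqref{eq:tube} holds for room pairs as well.

\smallskip
\noindent\emph{Two tube pairs.}
We have $w\cdot\beta'\ge w\cdot\beta-|\beta-\beta'|$, and likewise for $w'\cdot\beta$. Also $\beta\cdot\beta'=\frac12(|\beta|^2+|\beta'|^2-|\beta-\beta'|^2)$. By (F1),
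\[
 (w+\beta)\cdot(w'+\beta')\ge w\cdot w'+m+m'-\tfrac1{10}|p-p'|.
\]
Both vectors on the left have length at least $1$, so (F4) yields
\begin{equation}\label{eq:tubetube}
 y\cdot y'\ge-\rho-\tfrac23|p-p'|.
\end{equation}
Criterion (b) applies because $\rho\le10^{-2}$.

\smallskip
\noindent\emph{Two room pairs with the same room.}
Put $\tilde p:=(\lambda\bar\xi,\mu u)\in\Sp^{n+d}$, and define $\tilde p'$ likewise. Then $y\cdot y'=\tilde p\cdot\tilde p'$. Since $\mu\ge|\eta|$,
\[
 p\cdot\tilde p\ge\lambda|\bar\xi|^2+|\eta|^2\ge\lambda(1-\ez^2)>\cos\tfrac\pi4 .
\]
Hence $\angle(y,y')=\angle(\tilde p,\tilde p')\le\theta+\pi/2$.

\smallskip
\noindent\emph{A room pair with a tube pair, or two different rooms.}
Let $(p',y')$ be a room pair with room $b'$. If $(p,y)$ is a tube pair, then $|\Pi_{b'}\xi|\le|p-p'|+\ez$, and \eqref{eq:tube} gives
\begin{equation}\label{eq:onesided}
 |\Pi_{b'}y|\le\kappa|p-p'|+3\ez .
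\end{equation}
If $(p,y)$ is a room pair with another room, then \eqref{eq:tournament} lets us assume $|\Pi_{b'}\xi|\le\ez$, after exchanging the pairs if necessary. Since $\Pi_{b'}y=\lambda\Pi_{b'}\xi$, inequality \eqref{eq:onesided} holds again.

By (c) we may assume $\theta<\pi/2$. Then $|p-p'|\le\sqrt2\sin\theta$. Writing $p'$ as $p\cos\theta$ plus a vector of length $\sin\theta$ shows that $y\cdot\xi'\ge(y\cdot\xi)\cos\theta-\sin\theta$. The vector $y'-\lambda\xi'$ lies in room $b'$ and has length at most $2$. Therefore
\[
 y\cdot y'\ge\lambda\,y\cdot\xi'-2|\Pi_{b'}y|\ge\lambda(y\cdot\xi)\cos\theta-0.9\sin\theta-6\ez,
\]
and \eqref{eq:tube} gives
\[
 y\cdot y'+\sin\theta\ge0.004\,|\xi|^2\cos\theta+0.1\sin\theta-9\ez .
\]
If $\theta\ge r/2$, the second term on the right exceeds $9\ez$. If $\theta<r/2$, then $|\xi|\ge|\xi'|-\theta>r/2$, and the first term exceeds $9\ez$. So (c) holds.

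\smallskip
\noindent\emph{Section pairs.}
The two points of a section pair are at distance $\gamma$. By \eqref{eq:room}, those of a room pair are at distance at most $\pi/2-\gamma$. Thus (d) handles a section pair together with a section or room pair.

It remains to compare a section pair $(p',z)$, of direction $u'$, with a tube pair $(p,y)$. Put $t:=\angle(y,-z)$. It suffices to prove $\theta+t\ge\pi/2$. Since $|\cos\theta|\le r+\gamma<\sin\frac1{10}$, we may assume $t<\frac1{10}$. The tube pair $(-p,-y)$ then shows that $u'$ is the direction of a tube pair $(p^*,y^*)$ with $\angle(y^*,z)<\frac1{10}$. Thus $y\cdot y^*<-\cos\frac15<-0.98$. By \eqref{eq:tubetube}, $|p-p^*|>1.455$, so $p\cdot p^*<-0.058$ and $\eta\cdot u'<-\frac1{20}$. By \eqref{eq:tube},
\[
 z\cdot\xi=-y\cdot\xi+(y+z)\cdot\xi\le3\ez+rt .
\]
Hence $\cos\theta\le3\ez+rt-\frac1{20}\sin\gamma\le rt\le\sin t$, as required.
\end{proof}

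\section{Bounds for gaps proportional to the dimension}\label{sec:linear}

We use three standard facts about Gaussian measure.
\begin{itemize}[nosep]
 \item An $L$-Lipschitz function of a standard Gaussian vector falls more than $t$ below its mean with probability at most $e^{-t^2/2L^2}$ \cite{Led}.
 \item Let $k\le N$. The singular values of an $N\times k$ matrix with independent centered Gaussian entries of variance $1/N$ lie within $\sqrt{k/N}+t$ of $1$, except with probability $2e^{-Nt^2/2}$ \cite[Theorem~II.13]{DS}.
 \item Let $f$ be an odd vector-valued function with $|f|\le1$, and let $X,X'$ be standard Gaussian vectors with correlation $\tau$. The Hermite expansion gives $\mathbb E\,f(X)\cdot f(X')=\sum_{j\text{ odd}}\alpha_j\tau^j$ with $\alpha_j\ge0$ and $\sum\alpha_j\le1$ \cite{Jan}. This expectation is therefore at least $\min\{0,\tau\}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
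Let $V'$ be the orthogonal complement of the rooms. Put $N:=\dim V'=n+1-Kd$ and $k:=\lceil(1-\varepsilon)n\rceil$. Since $n\ge1/c(\varepsilon)$, taking $c(\varepsilon)$ small ensures $N\ge n/2$ and $100\le k\le(1-\varepsilon/2)N$. Let $\omega_0,\dots,\omega_k$ be the vertices of a regular simplex in $\Sp^{k-1}$. We construct linear isometries $A_u\colon\R^k\to V'$, for $u\in\Sp^{d-1}$, such that $A_{-u}=-A_u$ and
\begin{equation}\label{eq:frames}
 f_{ij}(u,u'):=A_u\omega_i\cdot A_{u'}\omega_j\ge-\tfrac1k-0.54\,|u-u'|\qquad\text{for all }i,j,u,u'.
\end{equation}
Given these, put $\beta:=\kappa\xi$ and $w:=A_u\omega_i$, where $i$ is the least index maximizing $A_u\omega_i\cdot\xi$. Then $w$ is odd, and $w\cdot\beta\ge0$ because $\sum\omega_i=0$. By \eqref{eq:u} and \eqref{eq:frames}, this is an anchor field of level $1/k$. Proposition~\ref{prop:field} and \eqref{eq:lower} then give the theorem.

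\smallskip
\noindent\emph{The random family.}
Let $G_1,\dots,G_d$ be independent standard Gaussian $N\times k$ matrices. Put $B_u:=N^{-1/2}\sum_lu_lG_l$ and $\sigma:=\varepsilon/16$. Let $A_u$ be the nearest point to $B_u/\sigma$, in the Hilbert--Schmidt norm, in the unit ball of the operator norm. Thus $A_u$ is an odd, $\sigma^{-1}$-Lipschitz function of $B_u$, obtained by replacing each singular value $s$ by $\min\{s/\sigma,1\}$.

Suppose that all singular values of all $B_u$ lie in $[\sigma,3]$. Then $A_u=B_u(B_u^{\mathsf T}B_u)^{-1/2}$ is an isometry. By the Cauchy integral formula for the inverse square root, the first two derivatives of $A_u$ along unit-speed great circles have operator norm at most some $C_\sigma\ge1$ depending only on $\sigma$. Put $t_1:=1/(100C_\sigma)$ and $\delta:=t_1/100$. Fix a net in $\Sp^{d-1}$ of mesh $\min\{\sigma/3,\delta/(8C_\sigma)\}$ with $e^{O_\varepsilon(d)}$ points.

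\smallskip
\noindent\emph{Estimates on the net.}
Since $1-\sqrt{k/N}\ge4\sigma$, the singular values of a given $B_u$ lie in $[2\sigma,2.1]$ except with probability $2e^{-2\sigma^2N}$.

Right multiplication of all $G_l$ by an orthogonal matrix preserves their law. Hence $\mathbb E\,A_u^{\mathsf T}A_{u'}=\psi\,\mathrm{Id}$ for a scalar $\psi\in[-1,1]$. The Hermite expansion of $A_u/\sqrt k$ gives $\psi\ge\min\{0,u\cdot u'\}$, so $\mathbb Ef_{ij}\ge-\frac1k+\min\{0,u\cdot u'\}$. As a function of $(G_l)$, $f_{ij}(u,u')$ is $2/(\sigma\sqrt N)$-Lipschitz. It thus falls more than $\delta/2$ below its mean with probability at most $e^{-\delta^2\sigma^2N/32}$.

If $c(\varepsilon)$ is small, a union bound gives an outcome for which none of these exceptions occurs, for any $i,j$ and any points of the net.

\smallskip
\noindent\emph{Passing to all $u,u'$.}
By linearity of $B_u$, all singular values of all $B_u$ then lie in $[\sigma,3]$. By the bound on first derivatives,
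\[
 f_{ij}(u,u')\ge-\tfrac1k+\min\{0,u\cdot u'\}-\delta\qquad\text{for all }u,u'.
\]
Put $t:=\angle(u,u')$. If $t\ge t_1$, then $\delta\le t/100$. If $0<t<t_1$, extend the arc from $u$ through $u'$ to length $t_1$. Along it, $f_{ij}(u,\cdot)$ starts at a value at least $-\frac1k$, ends at a value at least $-\frac1k-\delta$, and has second derivative bounded by $C_\sigma$. Hence
\[
 f_{ij}(u,u')\ge-\tfrac1k-\delta t/t_1-\tfrac12C_\sigma t_1t\ge-\tfrac1k-\tfrac t{50}.
\]
In all cases $f_{ij}\ge-\frac1k-\frac12|u-u'|-\frac t{50}$. Since $t\le\frac\pi2|u-u'|$, this proves \eqref{eq:frames}.
\end{proof}

\section{Switching networks and frames of lines}\label{sec:network}

From here until the end of Section~\ref{sec:proofA}, assume $d\ge2$. A quantity is \emph{moderate} if it is at most $d^{\,C}$ for an absolute constant $C$. Lipschitz conditions refer to Euclidean norms unless stated otherwise.

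\begin{proposition}[Frames of lines]\label{prop:lines}
There are moderate integers $S,N_0,L\ge1$, a set $\I\subseteq\{1,\dots,N_0\}$ with $|\I|\ge\frac34N_0$, and functions $\chi_1,\dots,\chi_S\colon\Sp^{d-1}\times\R\to[-1,1]$ with the following properties. Each $\chi_j(u,s)$ is even and $L$-Lipschitz in $u$, is $1$-Lipschitz in $s$, and equals $\pm1$ when $\pm s\ge4$. To each point $q$ of
\[
 \G:=\{(u,s)\in\Sp^{d-1}\times\R^S:|\chi_j(u,s_j)|<1\text{ for all }j\}
\]
one can assign an orthonormal basis $z_1(q),\dots,z_{N_0}(q)$ of $\R^{N_0}$ such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
 \item for $\bar q:=(-u,s)$, one has $z_i(\bar q)=\pm z_i(q)$, with the minus sign whenever $i\in\I$;
 \item for $q,q'\in\G$ there are signs $\sigma_i$, equal to $+1$ for $i\in\I$, with $|z_i(q)-\sigma_iz_i(q')|\le L|q-q'|$.
\end{enumerate}
\end{proposition}

The idea is as follows. A vector $\sgn(a\cdot u)e$ is an odd function of $u$, but it jumps where $a\cdot u=0$. Among many such vectors, only a few are near a jump at any given $u$. The network routes those few to a small fixed set of outputs, where a jump merely reverses a line.

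\subsection{A single switch}

A \emph{switch} with parameter $s\in\R$ takes three input vectors $(x,x',x'')$ and applies an orthogonal $3\times3$ matrix to produce outputs numbered $0,1,2$. The outputs are
\[
 (x,x',x'')\ \ \text{if }s\le-2,\qquad(-x'',x',x)\ \ \text{if }|s|\le1,\qquad(x',x'',x)\ \ \text{if }s\ge2 .
\]
For $s\in[-2,-1]$, outputs $0$ and $2$ are rotated through a right angle at constant speed. For $s\in[1,2]$, the same is done to outputs $0$ and $1$. The matrix is $\frac\pi2$-Lipschitz in $s$.

An input \emph{passes unmixed} to an output if its column in the matrix is the corresponding standard basis vector. That output then equals the input, and no other output depends on it.

Give the inputs $x,x'$ real \emph{labels} $h,h'$. Give output $0$ the label $\min\{h,h'\}$, and give outputs $1$ and $2$ the label $\max\{h,h'\}$.

\begin{lemma}[Control of a switch]\label{lem:switch}
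For each $\ell\in\R$ there is a function $\chi^\ell\colon\R^3\to[-1,1]$, $1$-Lipschitz for the maximum norm and equal to $\pm1$ when $\pm s\ge4$, with the following property. If $|\chi^\ell(h,h',s)|<1$, then each of $x,x'$ whose label is at most $\ell$ passes unmixed to an output whose label is at most $\ell+2$.
\end{lemma}

\begin{proof}
Consider the sets
\begin{align*}
 P^+&:=\{s\ge4\}\cup\{h\le\ell,\ -2\le s\le-1\}\cup\{h\le\ell,\ h'\ge\ell+2,\ s\ge-2\},\\
 P^-&:=\{s\le-4\}\cup\{h'\le\ell,\ 1\le s\le2\}\cup\{h'\le\ell,\ h\ge\ell+2,\ s\le2\}.
\end{align*}
Each piece of $P^+$ is separated from each piece of $P^-$ by at least $2$ in one coordinate. So $\chi^\ell:=\max\{-1,1-\operatorname{dist}_\infty(\cdot,P^+)\}$ equals $\pm1$ on $P^\pm$.

Let $(h,h',s)\notin P^+\cup P^-$. If $h\le\ell$, then either $s<-2$ and $x$ passes to output $0$, or $s>-1$, $h'<\ell+2$, and $x$ passes to output $2$. If $h'\le\ell$, then either $s>2$ and $x'$ passes to output $0$, or $s<1$, $h<\ell+2$, and $x'$ passes to output $1$.
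\end{proof}

\subsection{The network}

Define the moderate numbers
\[
 J:=\lceil\log_2(2d)\rceil,\qquad T:=5J+8,\qquad M:=2^T,\qquad S:=3^T-2^T .
\]
By Lemma~\ref{lem:position} and rescaling, there are $a_1,\dots,a_M\in U$ of moderate length such that
\begin{equation}\label{eq:few}
 \#\{k:|a_k\cdot u|\le2T+1\}<2d\qquad\text{for every }u\in\Sp^{d-1}.
\end{equation}

A network of depth $\tau$ has $2^\tau$ \emph{main inputs}, and its outputs are indexed by the words $\mathbf w\in\{0,1,2\}^\tau$. A network of depth $0$ is a single wire. A network of depth $\tau+1$ is made from two disjoint networks of depth $\tau$ and $3^\tau$ new switches, one for each word $\mathbf w$. This switch receives the two outputs indexed by $\mathbf w$ as $x$ and $x'$, and a new \emph{auxiliary input} as $x''$. Its outputs are indexed by $\mathbf w0,\mathbf w1,\mathbf w2$.

The network of depth $T$ has $M$ main inputs, $S$ auxiliary inputs and $S$ switches. For parameters $s\in\R^S$, it acts by an orthogonal matrix that is Lipschitz in $s$ with a moderate constant.

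Give main input $k$ the label $|a_k\cdot u|$, and propagate labels through the switches. Every label is an even function of $u$ with Lipschitz constant at most $\max_k|a_k|$. If switch $j$ joins two networks of depth $\tau$ and has input labels $h(u),h'(u)$, define
\[
 \chi_j(u,s_j):=\chi^{2\tau+1}(h(u),h'(u),s_j).
\]
These functions have the properties required in Proposition~\ref{prop:lines}, and they define $\G$.

Let $|\mathbf w|$ be the number of nonzero letters of $\mathbf w$. Call an output of the network \emph{live} if $|\mathbf w|<J$. Call main input $k$ \emph{active} at $u$ if $|a_k\cdot u|\le1$.

\begin{lemma}[Routing]\label{lem:routing}
At most $M/8$ outputs are live. If $(u,s)\in\G$, then each main input that is active at $u$ passes unmixed to a live output.
\end{lemma}

\begin{proof}
The number of live outputs is at most
\[
 \sum_{\mathbf w}4^{J-|\mathbf w|}=4^J\bigl(\tfrac32\bigr)^T=M\bigl(4\cdot(\tfrac34)^5\bigr)^J\bigl(\tfrac34\bigr)^8\le\tfrac M8 .
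\]
By Lemma~\ref{lem:switch} and induction, an active input passes unmixed through depth $\tau$ to a wire of label at most $2\tau+1$. It therefore reaches an output $\mathbf w$ of label at most $2T+1$.

On the other hand, the label of an output $\mathbf w$ is at least $|a_k\cdot u|$ for $2^{|\mathbf w|}$ different main inputs $k$ of its network. This also follows by induction: a minimum retains the inputs counted for one of two disjoint networks, and a maximum retains those counted for both. By \eqref{eq:few}, $2^{|\mathbf w|}<2d\le2^J$, so $\mathbf w$ is live.
\end{proof}

\subsection{From the network to a basis}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
Designate $S$ outputs that are not live. Take $Q:=Sd$ copies of the network, all with the same parameters $s$ and the same labels. Feed the designated outputs of each copy into the auxiliary inputs of the next. The resulting chain has $QM$ main inputs and $S$ auxiliary inputs. Its outputs are the $S$ designated outputs of the last copy and $QM$ others, of which at most $QM/8$ are live. On $\G$, an active main input still passes unmixed to a live output.

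We work in $\R^{QM}\oplus(\R^S\otimes U)$, which has dimension $N_0:=Q(M+1)$. Let $(e_{i,k})$ and $(f_j)$ be the standard bases of $\R^{QM}$ and $\R^S$. Feed $\sgn(a_k\cdot u)\,e_{i,k}$ into main input $k$ of copy $i$, with $\sgn0:=1$. Feed $f_j\otimes u$ into auxiliary input $j$ of the first copy. The inputs are orthonormal, so the outputs are too.

Let $g_1,\dots,g_S$ be the designated outputs of the last copy, and let $(e_l)$ be the standard basis of $U$. Replace each $g_j$ by the $d$ vectors
\begin{equation}\label{eq:reserve}
 f_j\otimes(e_l-u_lu)+u_l\,g_j\qquad(1\le l\le d).
\end{equation}
They form an orthonormal basis of $(f_j\otimes u^\perp)\oplus\R g_j$, and $f_j\otimes u^\perp$ is orthogonal to all inputs. Together with the $QM$ other outputs, they therefore form an orthonormal basis $z_1(q),\dots,z_{N_0}(q)$. Let $\I$ index the outputs that are neither live nor designated. Then $|\I|\ge\frac78QM\ge\frac34N_0$.

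To prove (i), replace $u$ by $-u$. Every input is negated, except the main inputs with $a_k\cdot u=0$. These are active, so each affects only one live output. Hence all outputs that are not live are negated, live outputs change at most by a sign, and the vectors \eqref{eq:reserve} are unchanged.

To prove (ii), put $A:=\max_k|a_k|$. If $|u-u'|>1/A$, the claim holds for any $L\ge2A$. Otherwise, every $k$ with $\sgn(a_k\cdot u)\ne\sgn(a_k\cdot u')$ is active at $u'$. So evaluating the chain at $q'$ with the signs $\sgn(a_k\cdot u)$ only reverses some live outputs. With these signs held fixed, all outputs and all vectors \eqref{eq:reserve} are Lipschitz in $(u,s)$ with a moderate constant.
\end{proof}

\section{Families of regular simplices}\label{sec:simplices}

In this section a \emph{simplex} is the set of $n+2$ vertices of a regular simplex inscribed in $\Sp^n$. We keep the notation of Proposition~\ref{prop:lines}, and note that $\G\subset\Sp^{d-1}\times[-4,4]^S$.

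\begin{proposition}\label{prop:simplices}
Let $\Lambda\ge1$ be moderate, and let $E\subseteq V$ be a subspace of moderate dimension, with orthogonal projection $\Pi_E$. If $n$ exceeds a suitable moderate bound, there are simplices $\Delta(q)$, $q\in\G$, such that $\Delta(\bar q)=-\Delta(q)$ and
\[
 |\Pi_Ev|\le\frac1\Lambda,\qquad v\cdot v'\ge-\rho_n-0.52\,|u-u'|-\frac{|q-q'|}\Lambda
\]
for all $v\in\Delta(q)$ and $v'\in\Delta(q')$.
\end{proposition}

\begin{proof}
\emph{Parameters.} Put
\[
 t_0:=\frac1{2\Lambda L^2},\qquad\delta_1:=\min\Bigl\{\frac{t_0}{4\Lambda},\frac1{3+12\sqrt S}\Bigr\}.
\]
Lemma~\ref{lem:kernel}, applied in $\R^{d^2+S}$ with $\delta_1$, gives vectors $\nu_1,\dots,\nu_F$ and a function $\Phi$. Put $\nu:=\max_j|\nu_j|$ and
\[
 \delta:=\frac1{2\Lambda^2(N_0^2L+3F\nu)} .
\]
The numbers $1/t_0$, $1/\delta_1$, $F$, $\nu$ and $1/\delta$ are moderate and do not depend on $n$. Below we impose finitely many conditions on $n$, each of which holds beyond a moderate bound.

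\smallskip
\noindent\emph{A simplex attached to a frame of lines.}
Write $n+1=N_0D+n_1$ with $0\le n_1<N_0$, and identify $V$ with $(\R^{N_0}\otimes\R^D)\oplus\R^{n_1}$. Write $\omega\in V$ as $\sum_ie_i\otimes\omega_i+\omega_*$. Call a coordinate \emph{free} if it belongs to $\omega_*$ or to some $\omega_i$ with $i\notin\I$. For $n\ge4N_0$, the number of free coordinates is at most $\frac{n+1}4+N_0\le\frac{n+2}2$.

The standard regular simplex in the zero-sum hyperplane of $\R^{n+2}$ is invariant under the reflections along the orthogonal vectors $e_{2i-1}-e_{2i}$, $1\le i\le\frac{n+2}2$. Hence there is a simplex $\Delta_0\subset V$ that is invariant under changing the sign of any free coordinate.

Choose $O_1,\dots,O_{N_0}\in\mathrm{SO}(D)$ such that
\begin{equation}\label{eq:right}
 |O_i\omega_i\cdot O_j\omega_j'|\le\delta\qquad(i\ne j,\ \ \omega,\omega'\in\Delta_0).
\end{equation}
These are at most $N_0^2(n+2)^2$ conditions, and $D\ge n/(2N_0)$. By Lemma~\ref{lem:haar}, independent uniform rotations satisfy them all with positive probability once $n$ exceeds a moderate bound. Define
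\[
 \Delta_1(q):=\Bigl\{\sum_iz_i(q)\otimes O_i\omega_i+\omega_*:\ \omega\in\Delta_0\Bigr\}.
\]
This is an isometric image of $\Delta_0$. It does not change when a vector $z_i(q)$ with $i\notin\I$ is reversed, or when the term $\omega_*$ is negated. Thus Proposition~\ref{prop:lines}(i) gives $\Delta_1(\bar q)=-\Delta_1(q)$.

Let $v_1\in\Delta_1(q)$, $v_1'\in\Delta_1(q')$ and $t:=|q-q'|$. Put $z_i:=z_i(q)$ and $z_i':=\sigma_iz_i(q')$, with the signs of Proposition~\ref{prop:lines}(ii). For some $\omega,\omega'\in\Delta_0$,
\[
 v_1\cdot v_1'=\sum_{i,j}(z_i\cdot z_j')\,(O_i\omega_i\cdot O_j\omega_j')+\omega_*\cdot\omega_*'.
\]
Here $|z_i\cdot z_j'|\le Lt$ for $i\ne j$, and $0\le1-z_i\cdot z_i'\le L^2t^2$. Using \eqref{eq:right}, $\sum_i|\omega_i||\omega_i'|\le1$ and $\omega\cdot\omega'\ge-\rho_n$, we get
\begin{equation}\label{eq:local}
 v_1\cdot v_1'\ge-\rho_n-\delta N_0^2Lt-L^2t^2 .
\end{equation}
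All vertices of all $\Delta_1(q)$ lie in the union of the $n+2$ subspaces
\[
 W_\omega:=\bigl(\R^{N_0}\otimes\operatorname{span}\{O_i\omega_i:i\le N_0\}\bigr)\oplus\R\omega_*\qquad(\omega\in\Delta_0),
\]
each of dimension at most $N_0^2+1$.

\smallskip
\noindent\emph{Decorrelating distant parameters.}
Inequality \eqref{eq:local} suffices for $t\le t_0$. To handle larger $t$, we apply a rapidly varying rotation. Split $V$ orthogonally as $V_0\oplus V_1\oplus\dots\oplus V_F$, where $E\subseteq V_0$, $\dim V_0\le\dim E+2F$, and $V_1,\dots,V_F$ have a common even dimension. We may assume
\[
 \pi_0:=\frac{\dim V_0}{n+1}\le\min\{\delta,\delta_1\}.
\]
For $j\ge1$, let $P_j$ be the projection onto $V_j$, and let $Y_j$ be an orthogonal complex structure on $V_j$, extended by zero. For $x\in\R^{d^2+S}$, put
\[
 g(x):=\mathrm{Id}+\sum_{j=1}^F\Bigl[(\cos(\nu_j\cdot x)-1)P_j+\sin(\nu_j\cdot x)Y_j\Bigr].
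\]
Each $g(x)$ is orthogonal and fixes $E$ pointwise. Moreover, $g(x)^{\mathsf T}g(x')=g(x'-x)$ and
\[
 \psi(x):=\frac{\tr g(x)}{n+1}=\pi_0+(1-\pi_0)\Phi(x)\in[0,1].
\]
Choose $O\in\mathrm{SO}(n+1)$ such that
\begin{equation}\label{eq:left}
 \Bigl|Ov_1\cdot XOv_1'-\frac{\tr X}{n+1}\,v_1\cdot v_1'\Bigr|\le\delta
\end{equation}
for all $X\in\{\Pi_E,P_j,Y_j\}$ and all unit vectors $v_1,v_1'\in\bigcup_\omega W_\omega$. It is enough to impose this with $\delta/(N_0^2+1)$ on orthonormal bases of the spaces $W_\omega$. The number of conditions is then $(n+2)^2$ times a moderate number, so Lemma~\ref{lem:haar} provides $O$.

For $q=(u,s)$, put $\hat q:=(uu^{\mathsf T},s)\in\R^{d^2+S}$, and define
\[
 \Delta(q):=g(\hat q)\,O\,\Delta_1(q).
\]
Since $\hat q$ is even in $u$, we have $\Delta(\bar q)=-\Delta(q)$. For $v=g(\hat q)Ov_1$, \eqref{eq:left} gives $|\Pi_Ev|^2=|\Pi_EOv_1|^2\le\pi_0+\delta\le\Lambda^{-2}$.

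\smallskip
\noindent\emph{The inner-product estimate.}
Let $v'=g(\hat q')Ov_1'$ and $x:=\hat q'-\hat q$. Then
\begin{equation}\label{eq:x}
 |x|^2=\tfrac12|u-u'|^2|u+u'|^2+|s-s'|^2\le2t^2 .
\end{equation}
Each of the $2F$ coefficients in $g(x)-\mathrm{Id}$ is at most $\nu|x|$ in absolute value. Hence \eqref{eq:left} gives
\begin{equation}\label{eq:product}
 v\cdot v'=Ov_1\cdot g(x)Ov_1'\ge\psi(x)\,v_1\cdot v_1'-3F\nu\delta t .
\end{equation}
There are three cases.
\begin{itemize}[nosep]
 \item If $t\le t_0$, then $L^2t^2\le t/(2\Lambda)$. Since $0\le\psi\le1$, inequalities \eqref{eq:local} and \eqref{eq:product} give $v\cdot v'\ge-\rho_n-t/\Lambda$.
 \item If $t>t_0$ and $|u+u'|\ge\frac12$, then \eqref{eq:x} gives $\delta_1\le t/3\le|x|\le3+12\sqrt S\le1/\delta_1$. So $\psi(x)\le2\delta_1\le t/(2\Lambda)$, and \eqref{eq:product} gives $v\cdot v'\ge-t/\Lambda$.
 \item If $|u+u'|<\frac12$, then $0.52\,|u-u'|>1$, and there is nothing to prove.\qedhere
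\end{itemize}
\end{proof}

\section{Assembly and proofs of Theorems~\ref{thm:A} and~\ref{thm:C}}\label{sec:assembly}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

The case $d=1$ is \cite[Theorem~A]{KLM}, so let $d\ge2$. By \eqref{eq:lower} and Proposition~\ref{prop:field}, it suffices to construct an anchor field of level $\rho_n$ whenever $n\ge d^{\,C}$, for an absolute constant $C$. We then take $c_0:=1/C$.

With $S$ and $L$ from Proposition~\ref{prop:lines}, define
\[
 \Lambda_0:=\frac{(L+5)\sqrt S}{\ez},\qquad r_0:=\frac\kappa{\Lambda_0},\qquad\Lambda:=\frac4{r_0^2},\qquad B:=\lceil\Lambda^2\rceil .
\]
The numbers $\Lambda_0$, $\Lambda$ and $B$ are moderate. Choose linear isometries $\iota_1',\dots,\iota_S'$ and $\iota_1'',\dots,\iota_B''$ from $U$ to $V$ whose images are orthogonal to one another and to the rooms. Let $E$ be the sum of these images and the rooms; its dimension $(K+S+B)d$ is moderate. Take $C$ so large that these choices are possible, $\rho_n\le10^{-2}$, and Proposition~\ref{prop:simplices} applies to $\Lambda$ and $E$.

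\smallskip
\noindent\emph{The function $\beta$.}
Let $\clip(s)$ be the point of $[-4,4]$ nearest to $s$. For $p\in\T$, put
\[
 s_j:=\Lambda_0\,\xi\cdot\iota_j'u,\qquad q(p):=(u,s),\qquad\phi_j:=\chi_j(u,s_j)-\clip(s_j),
\]
\[
 \beta(p):=\kappa\xi+r_0\sum_{j=1}^S\phi_j\,\iota_j'u .
\]
The functions $s_j$ and $\phi_j$ are even in $p$. Thus $\beta$ is odd and $q(-p)=\overline{q(p)}$. Since $|\phi_j|\le5$, we have $|\beta-\kappa\xi|\le5r_0\sqrt S\le\kappa\ez$. By \eqref{eq:u},
\[
 |s-s'|\le\Lambda_0\bigl(|\xi-\xi'|+r|u-u'|\bigr)\le1.02\,\Lambda_0|p-p'| .
\]
In particular, $|q-q'|\le2\Lambda_0|p-p'|$. Each $\phi_j$ is $2$-Lipschitz in $s_j$ and $L$-Lipschitz in $u$, so
\[
 |\beta-\beta'|\le\kappa|\xi-\xi'|+r_0\bigl(2|s-s'|+(L+5)\sqrt S\,|u-u'|\bigr)\le4\kappa|p-p'| .
\]
This proves (F1). Moreover,
\[
 \beta\cdot\iota_j'u=r_0\bigl(\chi_j(u,s_j)+s_j-\clip(s_j)\bigr).
\]
The bracket has absolute value at least $1$ if $|s_j|\ge4$, and it equals $\chi_j(u,s_j)$ otherwise. Therefore
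\begin{equation}\label{eq:good}
 |\beta(p)|<r_0\quad\Longrightarrow\quad q(p)\in\G .
\end{equation}

\smallskip
\noindent\emph{The anchor $w$.}
Call $p\in\T$ a \emph{core point} if $|\beta|<r_0$, and a \emph{collar point} otherwise.

At a core point, the simplex $\Delta(q(p))$ is defined by \eqref{eq:good}. Let $w$ be a vertex of it that maximizes $w\cdot\beta$. Since $\Delta(\bar q)=-\Delta(q)$, ties can be broken so that $w$ is odd. The vertices sum to zero, so $w\cdot\beta\ge0$ and $m\ge0$.

At a collar point, put $w:=\iota_l''u$, where $l$ is the least index minimizing $|\beta\cdot\iota_l''u|$. This choice is odd. The $B$ vectors $\iota_l''u$ are orthonormal and $|\beta|<1$, so
\[
 |w\cdot\beta|\le\frac1\Lambda\le\kappa\ez,\qquad m\ge\frac{r_0^2}2-\frac1\Lambda=\frac1\Lambda .
\]
This proves (F2). Core anchors satisfy $|\Pi_Ew|\le1/\Lambda\le\ez$, and collar anchors are orthogonal to the rooms. This proves (F3).

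\smallskip
\noindent\emph{Verification of \textup{(F4)}.}
\begin{itemize}[nosep]
 \item \emph{Two core points.} Proposition~\ref{prop:simplices} and \eqref{eq:u} give
 \[
  w\cdot w'\ge-\rho_n-\Bigl(0.52\cdot1.001+\frac{2\Lambda_0}\Lambda\Bigr)|p-p'|\ge-\rho_n-0.55\,|p-p'| .
 \]
 \item \emph{A core point $p$ and a collar point $p'$.} Here $w'\in E$, so $w\cdot w'\ge-1/\Lambda\ge-m'$.
 \item \emph{Two collar points.} Here $w\cdot w'$ is $0$ or $u\cdot u'$, and \eqref{eq:u} applies.
\end{itemize}
Thus $(w,\beta)$ is an anchor field of level $\rho_n$, and $\dis(\mathcal R(w,\beta))\le\zeta_n$. \qed

\subsection{The case $n=d=2$}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $\rho:=\frac13$, $\zeta:=\zeta_2$ and $\widehat\zeta:=\pi-\zeta$. Identify $V$ with $\mathbb C\times\R$ and $U$ with $\mathbb C$. For $|u|=1$, define the regular tetrahedron
\[
 \Delta(u):=\Bigl\{\bigl(\sqrt{2/3}\;\omega,\ \pm1/\sqrt3\,\bigr):\ \omega^2=\pm u\Bigr\},
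\]
where the two signs agree. Then $\Delta(-u)=-\Delta(u)$. Let $v\in\Delta(u)$, $v'\in\Delta(u')$ and $\tau:=\angle(u,u')$. The product $v\cdot v'$ equals $\frac13\pm\frac23\cos\frac\tau2$ or $-\frac13\pm\frac23\sin\frac\tau2$. Also, the vertices move at speed $1/\sqrt6$ when $u$ moves at unit speed. Hence
\begin{equation}\label{eq:tetra}
 v\cdot v'\ge-\tfrac13-\tfrac13|u-u'|,\qquad\angle(v,v')\le\zeta+\tau/\sqrt6 .
\end{equation}

Write $p=(x\sin\alpha,u\cos\alpha)$ with $x\in\Sp^2$ and $0\le\alpha\le\frac\pi2$. Some $v\in\Delta(u)$ has $v\cdot x\ge\frac13$, since the vertices of a regular tetrahedron have covering radius $\widehat\zeta$. For every such representation and every such $v$, relate $p$ to
\[
 y:=v\ \ \text{if }\alpha\le\tfrac\zeta2\ \ \text{(\emph{inner pairs})},\qquad y:=\frac{x+v}{|x+v|}\ \ \text{if }\alpha>\tfrac\zeta2\ \ \text{(\emph{outer pairs})}.
\]
Add the equatorial pairs $((x,0),x)$. The result is an antipodal correspondence, to which we apply Lemma~\ref{lem:criteria}. Note that $\cos\frac\zeta2=1/\sqrt3$.

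Every pair has $p\cdot y\ge0$, so (d) handles all comparisons with an equatorial pair. Outer pairs have $p\cdot y\ge\frac23>\cos\frac\zeta2$, so (d) handles two outer pairs. For two inner pairs, $|u-u'|\le\sqrt3\,|p-p'|$, and \eqref{eq:tetra} gives (b).

Suppose that an inner pair $(p,v)$ and an outer pair $(p',y')$ are not compatible. Then $\theta<\widehat\zeta$ and $\angle(v,y')>\zeta+\theta$. Put $\varphi:=\angle(x,x')$. The point $y'$ is within $\widehat\zeta/2$ of both $x'$ and $v'$. Since $\widehat\zeta<2\pi/5$,
\[
 \angle(v,y')\le\varphi+\tfrac32\widehat\zeta<\varphi+\zeta,
\]
so $\varphi>\theta$. In the identity
\[
 \cos\theta=\cos\alpha\cos\alpha'\cos\tau+\sin\alpha\sin\alpha'\cos\varphi,
\]
the two coefficients are nonnegative with sum at most $1$, and $\cos\theta>0$. Hence $\tau\le\theta$. Now \eqref{eq:tetra} gives $\theta<\theta/\sqrt6+\widehat\zeta/2$, and therefore $\theta<\pi/3$.

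Put $\varphi_*:=\min\{\varphi,\frac\pi2\}\ge\tau$. Cauchy--Schwarz in the identity above, together with $\sin^2\alpha'\ge\frac23$, gives
\[
 \sin^2\theta\ge\cos^2\alpha'\sin^2\tau+\sin^2\alpha'\sin^2\varphi_*\ge\tfrac13\sin^2\tau+\tfrac23\sin^2\varphi_* .
\]
We have $v\cdot x'\ge-\sin\varphi_*$ because $v\cdot x\ge0$, and $|u-u'|\le\frac2{\sqrt3}\sin\tau$ because $\tau<\frac\pi3$. By \eqref{eq:tetra} and Cauchy--Schwarz again,
\[
 v\cdot(x'+v')\ge-\tfrac13-\sin\varphi_*-\tfrac2{3\sqrt3}\sin\tau\ge-\tfrac13-\sqrt2\sin\theta .
\]
Since $|x'+v'|\ge\sqrt{8/3}$, it follows that
\[
 v\cdot y'+\tfrac13\cos\theta+\tfrac{2\sqrt2}3\sin\theta\ge\tfrac13\cos\theta+0.07\sin\theta-0.21 .
\]
The right-hand side is concave on $[0,\frac\pi3]$ and positive at both endpoints. So (a) holds, a contradiction. The distortion is therefore at most $\zeta_2$, and \eqref{eq:lower} completes the proof.
\end{proof}

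\appendix
\section{Probabilistic estimates}

\begin{lemma}[Quantitative general position]\label{lem:position}
Let $M\ge1$ and $\sigma:=1/(13d^2M^2)$. There are $a_1,\dots,a_M\in[-1,1]^d$ such that, for every $u\in\Sp^{d-1}$, fewer than $2d$ indices $k$ satisfy $|a_k\cdot u|\le\sigma$.
\end{lemma}

\begin{proof}
Choose the $a_k$ independently and uniformly. Take a $\sigma/\sqrt d$-net of $\Sp^{d-1}$ with at most $(3\sqrt d/\sigma)^d$ points. If the conclusion fails, then some net point $u$ has $|a_k\cdot u|\le2\sigma$ for $2d$ indices. Some coordinate of $u$ has absolute value at least $1/\sqrt d$, so each of these inequalities has probability at most $2\sigma\sqrt d$. The probability of failure is thus at most
\[
 (3\sqrt d/\sigma)^d\,M^{2d}\,(2\sigma\sqrt d)^{2d}=(12d^{3/2}M^2\sigma)^d<1.\qedhere
\]
\end{proof}

\begin{lemma}[A decaying kernel]\label{lem:kernel}
Let $k\ge1$ and $0<\delta<1$. There are $\nu_1,\dots,\nu_F\in\R^k$, with $F$ and $\max_j|\nu_j|$ bounded by a fixed polynomial in $k$ and $1/\delta$, such that
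\[
 \Phi(x):=\frac1F\sum_{j=1}^F\cos(\nu_j\cdot x)
\]
lies in $[0,1]$ for all $x$, and $\Phi(x)\le\delta$ whenever $\delta\le|x|\le1/\delta$.
\end{lemma}

\begin{proof}
Put $\Omega:=3\sqrt k/\delta^2$. Choose $\tau_1,\dots,\tau_{F_0}$ independently and uniformly in $[-\Omega,\Omega]^k$, and put $f(x):=F_0^{-1}\sum_je^{\mathrm i\tau_j\cdot x}$. If $|x|\ge\delta$, some coordinate of $x$ has absolute value at least $\delta/\sqrt k$, so $|\mathbb Ef(x)|\le\delta/3$. By Hoeffding's inequality, $|f(x)-\mathbb Ef(x)|>\delta/3$ with probability at most $4e^{-F_0\delta^2/36}$.

The function $f$ is $\Omega\sqrt k$-Lipschitz, and the annulus $\delta\le|x|\le1/\delta$ has a $\delta/(3\Omega\sqrt k)$-net with at most $(27k/\delta^4)^k$ points. So for a polynomially bounded $F_0$, some outcome has $|f|\le\delta$ on the annulus. Take $\Phi:=|f|^2$, whose frequencies are the $F_0^2$ differences $\tau_j-\tau_l$.
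\end{proof}

\begin{lemma}[Random rotations]\label{lem:haar}
There is an absolute constant $c>0$ with the following property. Let $D\ge3$, let $O$ be uniform in $\mathrm{SO}(D)$, let $|x|,|y|\le1$, and let $X$ have operator norm at most $1$. For $\delta>0$, each of the events
\[
 |Ox\cdot y|>\delta,\qquad\Bigl|Ox\cdot XOy-\frac{\tr X}D\,x\cdot y\Bigr|>\delta
\]
has probability at most $2e^{-c\delta^2D}$.
\end{lemma}

\begin{proof}
Both expressions inside the absolute values are $2$-Lipschitz in $O$ for the Hilbert--Schmidt norm. Both have mean zero, because $\mathbb EO=0$ and $\mathbb E\,O^{\mathsf T}XO$ commutes with $\mathrm{SO}(D)$ and is therefore scalar. An $L$-Lipschitz function on $\mathrm{SO}(D)$ exceeds its mean by $\delta$ with probability at most $e^{-(D-2)\delta^2/24L^2}$ \cite[Theorem~5.17]{Mec}.
\end{proof}

\end{document}
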